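\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Two-Sided Penalty Term and Time Step Bounds]{Provably Sharp Penalty Term and Time Step Bounds for the Interior Penalty Discontinuous Galerkin Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive \emph{two-sided} bounds for the smallest stable penalty term and the largest stable time step of the symmetric interior penalty discontinuous Galerkin (SIPDG) method for linear wave problems. The bounds are computed on patches of width $O(L)$ element diameters, and they are valid for all meshes and equations covered by the one-sided bounds of Geevers and van der Vegt. In dimension $d$, the time step is always determined up to a factor $\cos(\pi\sqrt d/(4L))$. For acoustic and elastic waves with elliptic regularity $H^{1+s}$, the two penalty bounds differ by $O(L^{-2s})$, uniformly in the mesh size. No local estimate of either quantity can beat the rate $L^{-2}$. On quasi-uniform meshes we also construct, from local problems, penalty terms whose time step is within a factor $1-O(L^{-s})$ of the best one over all stable penalty terms. Without an assumption on the medium, we prove that no local rule comes within any fixed factor of this optimum.
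\end{abstract}

\maketitle

\section{Introduction}
Large simulations of acoustic, elastic and electromagnetic waves spend most of their time in an explicit time loop. The symmetric interior penalty discontinuous Galerkin (SIPDG) method \cite{grote06} suits such a loop, because its mass matrix has one block per element on any mesh. Its cost is governed by two parameters. The penalty term must exceed a threshold, below which the stiffness matrix has a negative eigenvalue. The time step must stay under a second threshold, which drops as the penalty term is raised. Both thresholds are defined by global eigenvalue problems, whereas one would like to set the parameters by local computations.

Explicit sufficient penalty terms for simplices were derived in \cite{shahbazi05,epshteyn07,mulder14}, and computable ones for more general elements in \cite{ainsworth12,owens17}. Sharp values are available on Cartesian grids \cite{agut13,lehrenfeld18}. The penalty term can also be reduced by changing the averages in the scheme \cite{dong22}, and a sufficient patchwise bound was recently used for a weak Galerkin method \cite{wang26}.

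For the standard scheme on general meshes, the best results we know of are those of Geevers and van der Vegt \cite{gv17}. They obtain a sufficient penalty term from one eigenvalue problem per element \cite[Theorem 5.8]{gv17}, and a sufficient time step from eigenvalue problems on weighted submeshes \cite[Theorem 6.3]{gv17}. These theorems are one-sided, and their sharpness is assessed by experiment. The experiments also show that a gap remains. On a regular tetrahedral mesh the penalty term can be scaled down by a factor between $0.74$ and $0.81$, and on other meshes the time step estimate loses a factor of up to $1.37$.

In this paper we replace both theorems by two-sided bounds, computed on patches of width $O(L)$ element diameters, and we determine how fast the gap can close. Let $c_{min}\leq1$ be the smallest factor by which the penalty term of \cite{gv17} can be scaled, and let $\Delta t$ be the largest stable time step for a given penalty term. For every problem and mesh admitted in \cite{gv17} we construct estimates such that
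\[
c_{loc}\leq c_{min}\leq c_{est}\leq 1,
\qquad
\cos\Big(\frac{\pi\sqrt d}{4L}\Big)\,\Delta t\leq \Delta t_{est}\leq\Delta t
\]
(Theorems \ref{thm:pen} and \ref{thm:time}). For acoustic and elastic waves on shape-regular simplicial meshes we prove $c_{est}-c_{loc}=O(L^{-2s})$, uniformly in the mesh size (Theorem \ref{thm:rate}). Here $s\in(0,1]$ is the elliptic regularity index, which is positive for every piecewise Lipschitz medium. The rate $L^{-2}$ is the best possible for both quantities (Theorem \ref{thm:lower}).

We then ask for the largest time step over \emph{all} stable penalty terms, chosen face by face. For the same problems on quasi-uniform meshes, local computations reach this optimum up to a factor $1-O(L^{-s})$ (Theorem \ref{thm:joint}). For arbitrary media the corresponding statement is false: every local rule, including that of \cite{gv17}, can miss the optimum by an arbitrarily large factor (Theorem \ref{thm:nogo}).

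We localize by a quadratic partition of unity, as in the IMS formula of spectral theory \cite{simon83}. Related localization results for band operators are proved in \cite{hagger16,chandler24,hege24}, where the last two papers enclose the whole spectrum with error $O(1/L)$. This technique does not apply directly to the penalty term, since a cutoff creates jumps in a continuous function, and these are not controlled by the original jumps. We overcome this by first replacing the critical mode with a sum of local solutions. That step combines the hypercircle idea \cite{prager47} with oversampled patch problems in the spirit of \cite{malqvist14}.

Section \ref{sec:method} recalls the method and Section \ref{sec:patch} introduces the patches. The penalty term is treated in Section \ref{sec:pen} and the time step in Section \ref{sec:time}. Section \ref{sec:sharp} shows the limits of local estimates, and Section \ref{sec:concl} lists what remains open.

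\section{The model problem and the SIPDG method}
\label{sec:method}
We work in the setting of \cite{gv17} and first rewrite the method in a form that is convenient for localization.

\subsection{The discrete problem}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outward normal $n$. We consider
\[
\rho\,\partial_t^2u=\nabla\cdot C:\nabla u+f,\qquad u:\Omega\times(0,T)\to\R^m,
\]
with $c_nu=0$ on $\Gamma_d$ and $n\cdot C:\nabla u=0$ on the rest of $\partial\Omega$, where $c_n:=n\cdot C\cdot n$. The density $\rho$ is positive and $C$ is a symmetric positive semidefinite fourth order tensor field. Both are Lipschitz on each element and bounded as in \cite[Section 3]{gv17}. The acoustic, elastic and Maxwell equations are of this form.

The mesh may contain hanging nodes and curved elements of mixed type and degree. Each element $e$ carries a finite-dimensional space $U_e$ of mapped polynomials, and $U_h:=\prod_eU_e$. Two elements are \emph{neighbors} if they share a face. For a set of elements $P$, the space $U(P)$ consists of the functions in $U_h$ that vanish outside $P$. We write $u_e\in U(\{e\})$ for the part of $u$ on $e$, and we abbreviate $a(u,u)$ to $a(u)$ for every bilinear form $a$.

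The flux $u^*$ is the average of the two traces on an interior face, the trace of $u$ on a Neumann face, and zero on a Dirichlet face. Let $\nu>0$ be the penalty scaling function on $\partial e$. Let $\cH:=\prod_eL^2(\partial e)^m$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. For a constant $\kappa_e>0$, put $W_e:=(\kappa_e\nu c_n)^{1/2}$ on $\partial e$, let $W_e^{+}$ be its pseudoinverse, and define
\[
E_eu:=W_e(u-u^*),\qquad T_eu:=W_e^{+}(n\cdot C:\nabla u),\qquad G_e(u,v):=\int_e(\nabla u)^t:C:\nabla v\,dx .
\]
We write $E=(E_e)_e$ and $T=(T_e)_e$ for the resulting maps $U_h\to\cH$. We take for $\kappa_e$ the constant $\kappa_e^{**}$ of \cite[Section 5]{gv17}, or any positive number if that constant is zero. The only property needed for our two-sided bounds is
\begin{equation}
\|T_eu\|^2\leq G_e(u),\qquad u\in U_h. \label{eq:kappa}
\end{equation}

A \emph{penalty} $\theta$ consists of one number $\theta_{e,f}\geq0$ for every element $e$ and every face $f$ of $e$. It acts on $\cH$ by multiplication. The vector $n\cdot C:\nabla u$ lies in the range of $c_n$ \cite[Lemma A.2]{gv17}, so the SIPDG form with penalty terms $\theta_{e,f}\kappa_e$ is $a_\theta=\sum_ea_{\theta,e}$, where
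\[
a_{\theta,e}(u,v):=G_e(u,v)-\ip{E_eu}{T_ev}-\ip{T_eu}{E_ev}+\ip{\theta E_eu}{E_ev}.
\]
The mass form is $M(u,v):=\int_\Omega\rho\,u\cdot v\,dx$. Note that $a_\theta(u_e,u_{e'})=0$ unless $e$ and $e'$ are equal or neighbors.

\subsection{The stability thresholds}
We call $\theta$ \emph{stable} if $a_\theta(u)\geq0$ for all $u\in U_h$. The time step limit of the leap-frog scheme is then
\[
\Delta t(\theta):=\frac{2}{\sqrt{\lambda(\theta)}},\qquad \lambda(\theta):=\max_{u\neq0}\frac{a_\theta(u)}{M(u)} .
\]
For the other explicit schemes considered in \cite{gv17} only the constant $2$ changes. By \eqref{eq:kappa} we have $a_{1,e}(u)\geq\|T_eu-E_eu\|^2$, so the constant penalty $\theta=1$ is stable. This is the penalty bound of \cite{gv17}. The quantities we want to estimate are $\Delta t(\theta)$ and
\[
c_{min}:=\min\{c\geq0: \theta=c\text{ is stable}\},\qquad
\Delta t_{opt}:=\sup\{\Delta t(\theta):\theta\text{ is stable}\}.
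\]

As a reference form we use $B:=a_2$ and $B_e:=a_{2,e}$. From \eqref{eq:kappa},
\begin{equation}
B_e(u)\geq\|T_eu-E_eu\|^2+\|E_eu\|^2,\qquad B_e(u)\geq\tfrac12G_e(u). \label{eq:B}
\end{equation}
If $\theta$ is stable and $0\leq t\leq2$, then $a_{\theta+t}=(1-\frac t2)a_\theta+\frac t2a_{\theta+2}\geq\frac t2B$. Any margin above a stable penalty therefore gives the coercivity used in error analysis.

\section{A decomposition into patches}
\label{sec:patch}
We now construct the patches and compare the global form with the sum of its localized parts.

\subsection{A quadratic partition of unity}
Choose a point $x_e$ in each element and a number $r>0$ such that $|x_e-x_{e'}|\leq r$ for all neighbors. Fix an integer $L\geq\sqrt d$ and put $R:=(L+1)r$. Let $\alpha:\R\to\R$ be the continuous function that equals $k\pi/2$ on $[kR-r/2,kR+r/2]$ for each integer $k$ and is linear in between. Its Lipschitz constant is $\pi/(2Lr)$. Set
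\[
\hat\chi_k(t):=\begin{cases}\cos(\alpha(t)-k\pi/2)&\text{if }|t-kR|<R-r/2,\\0&\text{otherwise.}\end{cases}
\]
For $k\in\mathbb{Z}^d$ we define an elementwise constant function and a \emph{patch} by
\[
\chi_k(e):=\prod_{j=1}^d\hat\chi_{k_j}(x_{e,j}),\qquad P_k:=\{e:\chi_k(e)\neq0\}.
\]
Empty patches are discarded. Each element lies in at most $2^d$ patches.

\begin{lem}
\label{lem:chi}
Let $e$ and $e'$ be equal or neighbors. Then
\begin{gather}
\sum_k\chi_k(e)\chi_k(e')=\prod_{j=1}^d\cos\big(\alpha(x_{e,j})-\alpha(x_{e',j})\big), \label{eq:kernel}\\
\sum_k\big(\chi_k(e)-\chi_k(e')\big)^2\leq\Big(\frac{\pi}{2Lr}\Big)^2|x_e-x_{e'}|^2. \label{eq:lip}
\end{gather}
In particular, $\sum_k\chi_k^2=1$.
\end{lem}

\begin{proof}
We have $\cos\alpha=\sum_{k\text{ even}}\pm\hat\chi_k$ and $\sin\alpha=\sum_{k\text{ odd}}\pm\hat\chi_k$. If $|t-t'|\leq r$, then $\hat\chi_k(t)\hat\chi_l(t')=0$ for distinct $k,l$ of the same parity. Hence
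\[
\sum_k\hat\chi_k(t)\hat\chi_k(t')=\cos\alpha(t)\cos\alpha(t')+\sin\alpha(t)\sin\alpha(t'),
\]
and taking products gives \eqref{eq:kernel}. The angles $\alpha_j:=\alpha(x_{e,j})-\alpha(x_{e',j})$ satisfy $|\alpha_j|\leq\pi/2$. The left side of \eqref{eq:lip} is therefore $2-2\prod_j\cos\alpha_j\leq2\sum_j(1-\cos\alpha_j)\leq\sum_j\alpha_j^2$.
\end{proof}

\subsection{A localization formula}
Multiplication by an elementwise constant function $\psi$ maps $U_h$ into itself, and
\begin{equation}
T(\psi v)=\psi\,Tv,\qquad E(\psi v)=\psi\,Ev+F^\psi v. \label{eq:comm}
\end{equation}
Here $F^\psi v\in\cH$ equals $\frac12(\psi(e)-\psi(e'))W_ev_{e'}$ on the face of $e$ shared with $e'$, and it vanishes on $\partial\Omega$. The jumps created by the partition of unity are measured by
\[
\cN(v):=\sum_k\|F^{\chi_k}v\|^2 .
\]
This form does not couple different elements, that is, $\cN(v)=\sum_e\cN(v_e)$.

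We allow a different penalty $\theta^k$ on each patch. Given such a family, with all values in $[0,\Theta]$ for some $\Theta\geq1$, we put
\begin{equation}
\bar\theta_{e,f}:=\sum_k\chi_k(e)^2\theta^k_{e,f},\qquad\gamma:=\Theta+1,\qquad
b:=\begin{cases}\pi/(2L)&\text{if all $\theta^k$ are equal,}\\2&\text{otherwise.}\end{cases}
\label{eq:glue}
\end{equation}

\begin{lem}
\label{lem:ims}
For $v\in U_h$, let $Y(v):=\frac{\sqrt5}{2}\,b\gamma\sqrt{B(v)\cN(v)}$. Then
\[
-Y(v)\leq\sum_ka_{\theta^k}(\chi_kv)-a_{\bar\theta}(v)\leq Y(v)+\Theta\,\cN(v).
\]
\end{lem}

\begin{proof}
Write $F_k:=F^{\chi_k}v$. By \eqref{eq:comm}, the middle expression equals
\[
2\sum_k\ip{\chi_k(\theta^kEv-Tv)}{F_k}+\sum_k\ip{\theta^kF_k}{F_k}.
\]
The last sum lies between $0$ and $\Theta\cN(v)$. The first term is bounded in modulus by $2S\cN(v)^{1/2}$, where, by \eqref{eq:B} and $\gamma\geq2$,
\[
S:=\|Tv\|+\Theta\|Ev\|\leq\|Tv-Ev\|+\gamma\|Ev\|\leq\sqrt{(1+\gamma^2)B(v)}\leq\tfrac{\sqrt5}{2}\gamma B(v)^{1/2}.
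\]
If all $\theta^k$ are equal, the first term is bounded by $2S\|\sum_k\chi_kF_k\|$. Consider the face of $e$ shared with $e'$, and let $\beta_f^2\leq b^2$ be the left side of \eqref{eq:lip}. On this face $\sum_k\chi_kF_k=\frac14\beta_f^2W_ev_{e'}$, while $\sum_k|F_k|^2=\frac14\beta_f^2|W_ev_{e'}|^2$. Therefore $2\|\sum_k\chi_kF_k\|\leq b\,\cN(v)^{1/2}$.
\end{proof}

For a general $v$, the error $\cN(v)$ is not controlled by the jumps $Ev$. The next section shows how to obtain this control for the one function that decides stability.

\section{Two-sided penalty term estimates}
\label{sec:pen}
We first derive bounds for $c_{min}$ that hold on every mesh, and then estimate the gap between them.

\subsection{Computable bounds}
Fix an integer $K\geq2$ and define the enlarged patches
\[
P_k^+:=\{e:|x_e-kR|_\infty<KR\},\qquad P_k^\circ:=\{e\in P_k^+:\text{all neighbors of $e$ lie in }P_k^+\}.
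\]
Each element lies in at most $(2K)^d$ of the sets $P_k^+$. Put $B_k:=\sum_{e\in P_k^+}B_e$.

Let $g\in\cH$ be supported on $P_k$, meaning that its components for $e\notin P_k$ vanish. Then $|\ip{g}{Ev}|\leq\|g\|B_k(v)^{1/2}$ by \eqref{eq:B}. Hence the local problem
\[
B_k(u_k^g,v)=\ip{g}{Ev},\qquad v\in U_h,
\]
has a solution $u_k^g$, which is unique up to the kernel of $B_k$. We define
\begin{equation}
\delta_k^2:=\max_{\|g\|=1}\ \min_{w\in U(P_k^\circ)}\big[B_k(w-u_k^g)+\cN(w)\big],\qquad
\delta:=(2K)^{d/2}\max_k\delta_k, \label{eq:delta}
\end{equation}
where $g$ ranges over the functions supported on $P_k$. The minimum is a quadratic form of finite rank in $g$. So $\delta_k^2$ is the largest eigenvalue of a matrix that involves only $P_k^+$ and its neighbors.

\begin{lem}
\label{lem:approx}
Let $g\in\cH$ and $u\in U_h$ satisfy $B(u,v)=\ip{g}{Ev}$ for all $v\in U_h$. Then there is a $w\in U_h$ such that
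\[
B(w-u)+\cN(w)\leq\delta^2\|g\|^2 .
\]
\end{lem}

\begin{proof}
Put $g_k:=\chi_k^2g$, so that $\sum_kg_k=g$ and $\sum_k\|g_k\|^2\leq\|g\|^2$. Let $u_k$ be the local solution for $g_k$, let $w_k$ be a minimizer in \eqref{eq:delta} for $g_k$, and set $w:=\sum_kw_k$. Since $w_k\in U(P_k^\circ)$, we have $B(w_k,v)=B_k(w_k,v)$. Hence
\[
B(w-u,v)=\sum_kB_k(w_k-u_k,v)\leq\Big(\sum_kB_k(w_k-u_k)\Big)^{1/2}\big((2K)^dB(v)\big)^{1/2}.
\]
Taking $v=w-u$ gives $B(w-u)\leq(2K)^d\sum_kB_k(w_k-u_k)$. Because $\cN$ does not couple elements, we also have $\cN(w)\leq(2K)^d\sum_k\cN(w_k)$. Adding the two bounds proves the lemma.
\end{proof}

We can now pass from stability on patches to global stability.

\begin{lem}
\label{lem:glue}
Suppose that $a_{\theta^k}\geq0$ on $U(P_k)$ for every $k$. With the notation \eqref{eq:glue}, let
\begin{equation}
\epsilon:=\begin{cases}\min\{1,\,2\gamma^2\delta(\Theta\delta+2b)\}&\text{if }\gamma\delta\leq1/4,\\1&\text{otherwise.}\end{cases} \label{eq:eps}
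\end{equation}
Then $\bar\theta+\epsilon$ is stable.
\end{lem}

\begin{proof}
Let $t$ be the smallest nonnegative number for which $\bar\theta+t$ is stable. Then $t\leq1$, and we must show $t\leq\epsilon$. We may assume $t>0$ and $\gamma\delta\leq1/4$.

Put $\hat a:=a_{\bar\theta+t}$. If the kernel of $\hat a$ were contained in that of $E$, then $\|Ev\|^2$ would be bounded by a multiple of $\hat a(v)$, and $t$ could be decreased. So there is a $u$ with $\hat a(u,\cdot)=0$ and $\|Eu\|=1$. It satisfies
\[
B(u,v)=\ip{g}{Ev},\qquad g:=(2-\bar\theta-t)Eu,\qquad\|g\|\leq\gamma,\qquad B(u)\leq2 .
\]
Take $w$ from Lemma \ref{lem:approx} and write $x^2:=B(w-u)$ and $y^2:=\cN(w)$. Then $x^2+y^2\leq\gamma^2\delta^2\leq1/16$. It follows that $\|Ew\|\geq3/4$ and $B(w)^{1/2}\leq\sqrt2+1/4$.

Since $\bar\theta+t\leq\Theta+1$, we have $\hat a\leq\Theta B$. Since $u$ lies in the kernel of $\hat a$,
\[
a_{\bar\theta}(w)=\hat a(w-u)-t\|Ew\|^2\leq\Theta x^2-\tfrac{9}{16}t .
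\]
The hypothesis and Lemma \ref{lem:ims} now give
\[
0\leq\sum_ka_{\theta^k}(\chi_kw)\leq\Theta(x^2+y^2)-\tfrac{9}{16}t+\tfrac{\sqrt5}{2}\big(\sqrt2+\tfrac14\big)b\gamma y .
\]
As $\frac{\sqrt5}{2}(\sqrt2+\frac14)<2$ and $y\leq\gamma\delta$, we obtain $t\leq\frac{16}{9}(\Theta\gamma^2\delta^2+2b\gamma^2\delta)$. Hence $t\leq\epsilon$.
\end{proof}

Let $c_k$ be the smallest $c\geq0$ such that $a_c\geq0$ on $U(P_k)$. Since $a_c(v)=B(v)-(2-c)\|Ev\|^2$, it is found from one generalized eigenvalue problem on $P_k$.

\begin{thm}
\label{thm:pen}
Let $c_{loc}:=\max_kc_k$. Let $c_{est}:=\min\{1,\,c_{loc}+8\delta(\delta+\pi/L)\}$ if $\delta\leq1/8$, and $c_{est}:=1$ otherwise. For every problem and mesh of Section \ref{sec:method},
\[
c_{loc}\leq c_{min}\leq c_{est}\leq1,\qquad c_{est}-c_{loc}\leq64\,\delta^2+8\pi\delta/L .
\]
\end{thm}

\begin{proof}
The inequality $c_{loc}\leq c_{min}$ holds because $U(P_k)\subset U_h$. For $c_{min}\leq c_{est}$, combine $c_{min}\leq1$ with Lemma \ref{lem:glue} for $\theta^k=c_{loc}$, $\Theta=1$, $\gamma=2$ and $b=\pi/(2L)$. The last inequality holds by definition if $\delta\leq1/8$, and it follows from $1\leq64\delta^2$ otherwise.
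\end{proof}

\subsection{Convergence of the bounds}
It remains to show that $\delta$ becomes small as $L$ grows. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, $h_e$ for the diameter of $e$, and $h:=\max_eh_e$. The space $H^1_D$ consists of the functions in $H^1(\Omega)^m$ that vanish on $\Gamma_d$, and $\|\cdot\|_{-1}$ is its dual norm. Constants hidden in $\lesssim$ and $\simeq$ may depend on $K$ and on the data in the following assumption, but not on $h$ or $L$.

\begin{asm}
\label{asm}
\begin{enumerate}
\item[(i)] $\Omega$ is a connected Lipschitz polytope, and $\Gamma_d$ is a nonempty finite union of closed $(d-1)$-simplices. The meshes are conforming, simplicial and shape-regular, and they resolve $\Gamma_d$. The space $U_e$ consists of the polynomials of a fixed degree $p\geq1$, and $\nu\simeq h_e^{-1}$. The points $x_e$ are the barycenters, and $r=2h$.
\item[(ii)] Either $m=1$ and $\varepsilon(v):=\nabla v$ (acoustics), or $m=d$ and $\varepsilon(v)$ is the symmetric gradient (elasticity). In both cases $(\nabla v)^t:C:\nabla v\simeq|\varepsilon(v)|^2$, and $C$ is Lipschitz on the elements with a uniform constant.
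\item[(iii)] There is an $s\in(0,1]$ with the following property. For $\varphi\in L^2(\Omega)^m$, the function $\zeta\in H^1_D$ with $G(\zeta,v):=\sum_eG_e(\zeta,v)=\int_\Omega\varphi\cdot v\,dx$ for all $v\in H^1_D$ satisfies
\[
\|\zeta\|_{H^{1+s}(\Omega)}\lesssim\|\varphi\|_{-1}^{1-s}\|\varphi\|_\Omega^s .
\]
\end{enumerate}
\end{asm}

\begin{rem}
By interpolation, (iii) follows from the usual shift theorem $\|\zeta\|_{H^{1+s}}\lesssim\|\varphi\|_{H_D^{s-1}}$. It holds with $s=1$ for the acoustic Dirichlet problem with Lipschitz $C$ on a convex domain \cite[Theorem 3.2.1.2]{grisvard85}. For coercive systems with mixed boundary conditions, the shift theorem holds for some $s>0$ when the coefficients are multipliers on $H^\sigma(\Omega)$ for some $\sigma\in(0,1/2)$ \cite{hmw19}. This covers every $C$ that is Lipschitz on the parts of a fixed finite partition of $\Omega$ into polytopes, whatever the contrast.
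\end{rem}

Under Assumption \ref{asm} we have $c_n\simeq I$ and $\kappa_e\simeq1$. The upper bound for $\kappa_e$ is the inverse trace inequality for $\varepsilon(v)$. The lower bound follows by testing with a linear function that varies only in the direction normal to one face. By \eqref{eq:B}, \eqref{eq:lip} and the standard inverse inequalities,
\begin{equation}
\begin{gathered}
B_e(v)\simeq\|\varepsilon(v)\|_e^2+h_e^{-1}\|v-v^*\|_{\partial e}^2,\\
|B(v_e,v_{e'})|\lesssim h_e^{-2}\|v\|_e\|v\|_{e'},\qquad \cN(v)\lesssim R^{-2}\|v\|_\Omega^2 .
\end{gathered}
\label{eq:scale}
\end{equation}
In particular $B$ is positive definite. We first bound the jumps of a discrete solution. The argument follows \cite{gudi10,veeser18} and uses the operator $\cE$ of Lemma \ref{lem:avg}.

\begin{lem}
\label{lem:dual}
Let Assumption \ref{asm} hold, and let $\zeta_h\in U_h$ satisfy $B(\zeta_h,v)=\int_\Omega\varphi\cdot v\,dx$ for all $v\in U_h$. Then
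\[
\|E\zeta_h\|\lesssim h^s\|\varphi\|_{-1}^{1-s}\|\varphi\|_\Omega^s+h\|\varphi\|_\Omega .
\]
\end{lem}

\begin{proof}
Let $\zeta_c\in H^1_D$ be the piecewise linear Scott--Zhang interpolant of $\zeta$ \cite{scott90}. Then $E\zeta_c=0$, $\|\nabla(\zeta-\zeta_c)\|_\Omega\lesssim h^s\|\zeta\|_{H^{1+s}}$ and $\|\nabla\zeta_c\|_\Omega\lesssim\|\varphi\|_\Omega$. With $\Sigma:=C:\nabla\zeta_c$,
\[
B(\zeta_c,v)=\sum_e\Big[\int_e(\nabla v)^t:\Sigma\,dx+\int_{\partial e}(v^*-v)\cdot(n\cdot\Sigma)\,ds\Big].
\]
Replace $\Sigma$ by its mean $\bar\Sigma$ over $e$. By the divergence theorem, and because $\cE v$ and $v^*$ have the same face means, the bracket becomes
\[
\int_{\partial e}v^*\cdot(n\cdot\bar\Sigma)\,ds=\int_e(\nabla\cE v)^t:\bar\Sigma\,dx .
\]
On $e$ we have $|\Sigma-\bar\Sigma|\lesssim h_e|\nabla\zeta_c|$, and in the elastic case both tensors are symmetric. Hence \eqref{eq:scale} and Lemma \ref{lem:avg} give
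\[
|B(\zeta_c,v)-G(\zeta_c,\cE v)|\lesssim h\|\varphi\|_\Omega B(v)^{1/2}.
\]
Consequently,
\begin{align*}
B(\zeta_h-\zeta_c,v)&=\int_\Omega\varphi\cdot(v-\cE v)\,dx+G(\zeta-\zeta_c,\cE v)+\big[G(\zeta_c,\cE v)-B(\zeta_c,v)\big]\\
&\lesssim\big(h\|\varphi\|_\Omega+h^s\|\zeta\|_{H^{1+s}}\big)B(v)^{1/2}.
\end{align*}
Take $v=\zeta_h-\zeta_c$, and use $\|E\zeta_h\|^2=\|Ev\|^2\leq B(v)$ and Assumption \ref{asm}(iii).
\end{proof}

\begin{thm}
\label{thm:rate}
Let Assumption \ref{asm} hold, and let $K\geq K_1$, where $K_1$ depends only on $\Omega$ and $\Gamma_d$. Then $\delta\lesssim L^{-s}$, and therefore
\[
0\leq c_{est}-c_{min}\leq c_{est}-c_{loc}\lesssim L^{-2s},
\]
uniformly in the mesh size.
\end{thm}

\begin{proof}
By Theorem \ref{thm:pen} it suffices to prove $\delta_k\lesssim L^{-s}$. Fix $k$ and a function $g$ supported on $P_k$ with $\|g\|=1$. Let $u\in U_h$ solve the global problem $B(u,v)=\ip{g}{Ev}$. We construct a competitor $w$ for \eqref{eq:delta} by cutting off $u$.

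\emph{Step 1: geometry.} Let $x_0$ be the barycenter of an element of $P_k$. Put $\varrho:=2\sqrt dR$ and $t_e:=|x_e-x_0|/\varrho$. Then $t_e\leq1$ on $P_k$, and $|t_e-t_{e'}|\leq1/4$ for neighbors. Let $\omega$ be the union of the elements with $t_e\leq7$. It lies in the ball of radius $8\varrho$ around $x_0$.

Let $K_0$ and $\cK$ be given by Lemma \ref{lem:korn} for this ball, and set $K_1:=16\sqrt dK_0+2$. Then $P_k^+$ contains every element that touches an element meeting the concentric ball of radius $8K_0\varrho$. Every $q\in\cK$ satisfies $B_e(q)=0$ for $e\subset\omega$, since $\cK=\{0\}$ if $\omega$ has a Dirichlet face. Applying Lemma \ref{lem:korn} to $\cE v$ and using Lemma \ref{lem:avg}, we obtain
\begin{equation}
\min_{q\in\cK}\|v-q\|_\omega\lesssim R\,B_k(v)^{1/2},\qquad v\in U_h. \label{eq:poinc}
\end{equation}

\emph{Step 2: an $L^2$ estimate.} Let $\tilde u:=u-q$, where $q$ is the $L^2(\omega)$ projection of $u$ onto $\cK$. Let $\varphi$ equal $\tilde u$ on $\omega$ and zero elsewhere. Since $\varphi$ is orthogonal to $\cK$, Lemma \ref{lem:korn} gives $\|\varphi\|_{-1}\lesssim R\|\varphi\|_\Omega$. With $\zeta_h$ as in Lemma \ref{lem:dual},
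\[
\|\varphi\|_\Omega^2=\int_\Omega\varphi\cdot u\,dx=B(\zeta_h,u)=\ip{g}{E\zeta_h}\lesssim h^sR^{1-s}\|\varphi\|_\Omega .
\]
Hence
\begin{equation}
R^{-1}\|\tilde u\|_\omega\lesssim(h/R)^s\leq L^{-s}. \label{eq:L2}
\end{equation}

\emph{Step 3: the energy away from the source.} We use two cutoffs that are piecewise linear functions of $t_e$. The first, $\psi$, is $1$ for $t_e\leq3$ and $0$ for $t_e\geq4$. The second, $\xi$, is $1$ for $2\leq t_e\leq5$, and it is $0$ for $t_e\leq3/2$ and for $t_e\geq6$. Between neighbors both vary by $O(h_e/R)$. Let $\mathcal A$ be the set of elements with $11/4\leq t_e\leq17/4$. It contains both elements of every face across which $\psi$ changes.

The function $\xi$ vanishes on $P_k$ and its neighbors, so
\[
B(\tilde u,\xi^2\tilde u)=B(u,\xi^2\tilde u)=\ip{g}{E(\xi^2\tilde u)}=0 .
\]
It equals $1$ on $\mathcal A$ and its neighbors. By \eqref{eq:scale} and \eqref{eq:L2},
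\begin{equation}
\begin{split}
\sum_{e\in\mathcal A}B_e(\tilde u)&\leq B(\xi\tilde u)-B(\tilde u,\xi^2\tilde u)\\
&=-\frac12\sum_{e,e'}\big(\xi(e)-\xi(e')\big)^2B(\tilde u_e,\tilde u_{e'})\lesssim R^{-2}\|\tilde u\|_\omega^2\lesssim L^{-2s}.
\end{split}
\label{eq:cacc}
\end{equation}

\emph{Step 4: the competitor.} Put $w:=\psi\tilde u\in U(P_k^\circ)$. By \eqref{eq:scale} and \eqref{eq:L2}, $\cN(w)\lesssim L^{-2s}$. Given $v\in U_h$, let $\tilde v:=v-q'$, with $q'\in\cK$ attaining the minimum in \eqref{eq:poinc}. Since $\psi=1$ on $P_k$ and its neighbors,
\[
\ip{g}{Ev}=\ip{g}{E(\psi\tilde v)}=B(\tilde u,\psi\tilde v).
\]
Using \eqref{eq:comm}, we find
\begin{align*}
B_k(w-u_k^g,v)&=B(\psi\tilde u,\tilde v)-B(\tilde u,\psi\tilde v)\\
&=\ip{F^\psi\tilde u}{2E\tilde v-T\tilde v}-\ip{2E\tilde u-T\tilde u}{F^\psi\tilde v}.
\end{align*}
For any $z\in U_h$, the function $F^\psi z$ is supported on $\mathcal A$, and $\|F^\psi z\|\lesssim R^{-1}\|z\|_\omega$. Moreover $\|2E_ez-T_ez\|^2\leq2B_e(z)$ by \eqref{eq:B}. The first term is therefore $\lesssim L^{-s}B_k(v)^{1/2}$ by \eqref{eq:L2}. The second obeys the same bound by \eqref{eq:cacc} and \eqref{eq:poinc}. Taking $v=w-u_k^g$ gives $B_k(w-u_k^g)\lesssim L^{-2s}$, which completes the proof.
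\end{proof}

Assumption \ref{asm} is needed only for the size of the gap. The stability of $c_{est}$ does not depend on it, and neither $s$ nor any hidden constant enters the computation.

\section{Two-sided time step estimates}
\label{sec:time}
We first estimate the time step for a given penalty, and then optimize over the penalty.

\subsection{The time step for a given penalty}
Define
\[
\lambda_k(\theta):=\max_{0\neq u\in U(P_k)}\frac{a_\theta(u)}{M(u)},\qquad
\lambda_{loc}(\theta):=\max_k\lambda_k(\theta).
\]
Each $\lambda_k$ is computed from principal submatrices of the stiffness and mass matrices. We use the Bernstein--Szeg\H{o} inequality \cite[Section 11.4]{boas54}: if a real entire function $Z$ of exponential type at most $\beta$ satisfies $|Z|\leq1$ on $\R$, then $(Z')^2\leq\beta^2(1-Z^2)$ on $\R$. It implies that $\arccos Z$ has Lipschitz constant at most $\beta$. In particular,
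\begin{equation}
Z(0)=1\ \text{ and }\ \beta\leq\pi\quad\Longrightarrow\quad Z(1)\geq\cos\beta. \label{eq:szego}
\end{equation}

\begin{thm}
\label{thm:time}
Let $\theta$ be stable, and put
\[
\Delta t_{est}(\theta):=\frac{2}{\sqrt{\lambda_{loc}(\theta)}}\cos\Big(\frac{\pi\sqrt d}{4L}\Big).
\]
For every problem and mesh of Section \ref{sec:method},
\[
\cos\Big(\frac{\pi\sqrt d}{4L}\Big)\Delta t(\theta)\leq\Delta t_{est}(\theta)\leq\Delta t(\theta).
\]
\end{thm}

\begin{proof}
Write $a=a_\theta$, $\lambda=\lambda(\theta)>0$ and $\beta:=\pi\sqrt d/(2L)$. The first inequality is $\lambda_{loc}\leq\lambda$, which is clear. The second is $\lambda_{loc}\geq\lambda\cos^2(\beta/2)$.

Choose $u$ with $M(u)=1$ and $a(u)=\lambda$. For $\varsigma\in\{-1,1\}^d$, put $\Phi_\varsigma(e):=\sum_j\varsigma_j\alpha(x_{e,j})$ and
\[
y_\varsigma(t):=a\big(\cos(t\Phi_\varsigma)u\big)+a\big(\sin(t\Phi_\varsigma)u\big)
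=\sum_{e,e'}\cos\big(t(\Phi_\varsigma(e)-\Phi_\varsigma(e'))\big)\,a(u_e,u_{e'}).
\]
The form $M$ does not couple elements and $0\leq a\leq\lambda M$. So the first expression shows that $0\leq y_\varsigma\leq\lambda=y_\varsigma(0)$.

Only equal or neighboring elements contribute to the second expression, and for these $|\Phi_\varsigma(e)-\Phi_\varsigma(e')|\leq\beta$. Thus $y_\varsigma$ has exponential type at most $\beta$. Applying \eqref{eq:szego} to $Z=2y_\varsigma/\lambda-1$ gives $y_\varsigma(1)\geq\lambda\cos^2(\beta/2)$.

Finally, the right side of \eqref{eq:kernel} is the average over $\varsigma$ of $\cos(\Phi_\varsigma(e)-\Phi_\varsigma(e'))$. Therefore
\[
\lambda_{loc}=\lambda_{loc}\sum_kM(\chi_ku)\geq\sum_ka(\chi_ku)=2^{-d}\sum_\varsigma y_\varsigma(1)\geq\lambda\cos^2(\beta/2). \qedhere
\]
\end{proof}

\begin{rem}
The factor does not depend on the element shapes, the number of neighbors, the polynomial degrees or the coefficients. For $d=3$ the loss is at most a factor $1.12$ when $L=3$, and at most $1.01$ when $L=10$. The patches are larger than the vertex patches of \cite{gv17}. Both estimates are sufficient, so one may always use the better of the two.
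\end{rem}

\begin{rem}
Theorems \ref{thm:pen} and \ref{thm:time} use only that the points $x_e$ of neighbors are at most $r$ apart. On a graded mesh these points may be taken in any computational coordinates.
\end{rem}

\subsection{The time step for the best penalty}
On each patch, let $\theta^k$ solve the semidefinite program
\[
\text{minimize }\lambda_k(\theta)\quad\text{subject to}\quad\theta\geq0\ \text{ and }\ a_\theta\geq0\text{ on }U(P_k).
\]
Entries of $\theta^k$ that do not affect $a_\theta$ on $U(P_k)$ are set to zero. A minimizer exists, because $\theta=1$ is feasible and $\lambda_k$ tends to infinity with any of the remaining entries. Let $\Theta$ be the maximum of $1$ and all entries of all $\theta^k$. With $\bar\theta$ from \eqref{eq:glue} and $\epsilon$ from \eqref{eq:eps}, define
\[
\theta_{est}:=\bar\theta+\epsilon .
\]

\begin{thm}
\label{thm:joint}
For every problem and mesh of Section \ref{sec:method}, the penalty $\theta_{est}$ is stable and $\Delta t_{est}(\theta_{est})$ is an admissible time step for it. Suppose in addition that the hypotheses of Theorem \ref{thm:rate} hold, that $\rho\simeq1$, and that the meshes are quasi-uniform and have an interior vertex. Then
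\[
\Delta t_{est}(\theta_{est})\geq(1-C_0L^{-s})\,\Delta t_{opt},
\]
with $C_0$ independent of $h$ and $L$.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:glue} and Theorem \ref{thm:time}. For the second, put $\lambda_{opt}:=4/\Delta t_{opt}^2$. Every stable penalty is feasible for each local program, so $\lambda_k(\theta^k)\leq\lambda_{opt}$.

We have $\lambda_{opt}\simeq h^{-2}$. Indeed, \eqref{eq:scale} gives $\lambda_{opt}\leq\lambda(1)\lesssim h^{-2}$. A continuous hat function $v$ at an interior vertex satisfies $a_\theta(v)=G(v)\gtrsim h^{-2}M(v)$ for every $\theta$, which gives the lower bound.

Next, $\Theta\lesssim1$. If $\theta^k_{e,f}\neq0$, then $f$ is an interior or Dirichlet face of some element of $P_k$. Let $v$ be a nonzero constant on that element and zero elsewhere. Then
\[
\lambda_{opt}M(v)\geq a_{\theta^k}(v)=\ip{\theta^kEv}{Ev}\gtrsim\theta^k_{e,f}\,h^{-2}M(v).
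\]

It follows from \eqref{eq:eps} and Theorem \ref{thm:rate} that $\epsilon\lesssim\delta\lesssim L^{-s}$. By \eqref{eq:scale}, every $v\in U_h$ satisfies $Y(v)\lesssim(hR)^{-1}M(v)$ and $\|Ev\|^2\lesssim h^{-2}M(v)$. Lemma \ref{lem:ims} now gives
\[
a_{\theta_{est}}(v)\leq\sum_ka_{\theta^k}(\chi_kv)+Y(v)+\epsilon\|Ev\|^2\leq\big(1+O(L^{-s})\big)\lambda_{opt}M(v).
\]
Hence $\Delta t(\theta_{est})\geq(1-O(L^{-s}))\Delta t_{opt}$. By Theorem \ref{thm:time}, passing to $\Delta t_{est}$ costs a further factor $1-O(L^{-2})$.
\end{proof}

For fixed $L$, $K$ and $p$ on quasi-uniform meshes, all estimates above require a linear number of independent problems of bounded size. In the next section we ask whether any method of this kind can do better.

\section{Sharpness of the estimates}
\label{sec:sharp}
We use one-dimensional problems whose thresholds can be computed or bounded by hand.

\subsection{Local rules in one dimension}
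Let $\Omega=(0,N)$, with elements $e_i=(i-1,i)$, $p=1$, $\rho=\nu=1$ and a continuous coefficient $C$. Let $\mu_i$ and $z_i$ be the mean and the slope of $u$ on $e_i$. For a node $i=0,\dots,N$, put $j_i:=u(i^-)-u(i^+)$, with $u=0$ outside $\Omega$, and let $\bar z_i$ be the average of the one or two adjacent slopes. Then
\begin{equation}
a_\theta(u)=\sum_{i=1}^Nz_i^2\int_{e_i}C\,dx+\sum_i\big(\sigma_ij_i^2-2C(i)\bar z_ij_i\big),\qquad
M(u)=\sum_{i=1}^N\Big(\mu_i^2+\frac{z_i^2}{12}\Big). \label{eq:1d}
\end{equation}
The second sum in $a_\theta$ omits Neumann nodes. The number $\sigma_i\geq0$ is the total penalty at node $i$, and any such values can be realized by some $\theta$. The slopes and jumps determine $u$, and they are subject only to the relation
\begin{equation}
\sum_{i=1}^Nz_i=\sum_{i=0}^Nj_i. \label{eq:compat}
\end{equation}

A \emph{window} is a block of $\ell$ consecutive elements, together with its coefficients, any boundary condition it touches, and its position modulo $\ell$. We say that a rule for choosing the parameters has \emph{range} $\ell$ if its output is determined by the set of all windows of the problem. The penalty on an element may in addition depend on the windows that contain this element. The rules of \cite{gv17} have bounded range, and ours have range $O(L)$ for fixed $K$.

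\subsection{The rate $L^{-2}$ is optimal}
Let $C=1$. Then $\kappa_e=2$, and $\theta=c$ corresponds to $\sigma_i=c$ at interior nodes and $\sigma_i=2c$ at Dirichlet nodes. After rescaling to the unit interval, the two families below satisfy Assumption \ref{asm} with $s=1$.

\begin{lem}
\label{lem:exact}
With a Dirichlet condition at $0$ and a Neumann condition at $N$, we have $c_{min}=\cos^2(\pi/(4N))$. With Dirichlet conditions at both ends and $N\geq2$, we have $\lambda(1)=12\cos^2(\pi/(2N))$.
\end{lem}

\begin{proof}
In the first case put $y_0:=j_0$, $y_i:=j_i/2$ for $0<i<N$, and $y_N:=0$. Then
\[
a_c(u)=\sum_{i=1}^N\big[z_i^2-2z_i(y_{i-1}+y_i)+2c(y_{i-1}^2+y_i^2)\big].
\]
Since $j_N$ does not occur, the variables $z_i$ and $y_0,\dots,y_{N-1}$ are free. Minimizing over the slopes shows that $c_{min}$ is the maximum of
\[
\frac{\sum_i(y_{i-1}+y_i)^2}{2\sum_i(y_{i-1}^2+y_i^2)} .
\]
The positive vector $y_i=\cos(i\pi/(2N))$, $0\leq i<N$, is an eigenvector of this problem with eigenvalue $\cos^2(\pi/(4N))$. By the Perron--Frobenius theorem this eigenvalue is the largest.

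In the second case, substituting $j_i=\mu_i-\mu_{i+1}+\bar z_i$, $j_0=z_1/2-\mu_1$ and $j_N=z_N/2+\mu_N$ gives
\begin{equation}
a_1(u)=2\mu_1^2+2\mu_N^2+\sum_{i=1}^{N-1}\big[(\mu_i-\mu_{i+1})^2+\tfrac14(z_i-z_{i+1})^2\big]. \label{eq:decoupled}
\end{equation}
The means contribute eigenvalues of at most $4$. The slopes contribute three times the eigenvalues of the Laplacian of a path with $N$ vertices. The largest of these is $12\cos^2(\pi/(2N))\geq6$.
\end{proof}

\begin{thm}
\label{thm:lower}
Consider rules of range $\ell$ that return a stable scale $c_{est}$ for every problem of the first family in Lemma \ref{lem:exact}, and a time step $\Delta t_{est}\leq\Delta t(1)$ for every problem of the second family. For $N=3\ell$ they satisfy
\[
c_{est}-c_{min}\geq\sin^2\Big(\frac{\pi}{12\ell}\Big),\qquad\Delta t_{est}\leq\cos\Big(\frac{\pi}{6\ell}\Big)\Delta t(1).
\]
\end{thm}

\begin{proof}
Within each family, the problems with $N=3\ell,4\ell,5\ell,\dots$ have the same set of windows, so they receive the same estimate. Letting $N\to\infty$ in Lemma \ref{lem:exact} gives $c_{est}\geq1$ and $\Delta t_{est}\leq2/\sqrt{12}$. Comparing with the exact values for $N=3\ell$ proves the theorem.
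\end{proof}

\begin{rem}
The constant in Theorem \ref{thm:time} is also asymptotically optimal for $d=1$. In the second family take $r=1$, the midpoints as $x_e$, and $N$ a large multiple of $L+1$. The interior patches have $2L$ elements, and \eqref{eq:decoupled} gives $\lambda_{loc}(1)=12\cos^2(\pi/(4L+2))$, while $\lambda(1)\to12$ as $N\to\infty$. So $\cos(\pi/(4L))$ cannot be replaced in $\Delta t_{est}$ by any number larger than $\cos(\pi/(4L+2))$.
\end{rem}

\subsection{An assumption on the medium is necessary}
Theorem \ref{thm:time} needs no hypothesis, and one may hope for the same in Theorem \ref{thm:joint}. The following result rules this out.

\begin{thm}
\label{thm:nogo}
Consider any rule of range $\ell$ that returns a stable penalty $\theta$ for every problem of the form \eqref{eq:1d}. For every $\Lambda>1$ there is such a problem for which
\[
\Delta t(\theta)\leq37\sqrt{\ell/\Lambda}\;\Delta t_{opt}.
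\]
\end{thm}

\begin{proof}
Fix a positive Lipschitz function on $[0,1]$ with mean $1$ and with value $\Lambda$ at both ends. We call an element \emph{soft} if $C$ is a translate of this function on it, and we set $C=\Lambda$ on all other elements. We consider two problems with Dirichlet conditions at both ends. Problem I has $N=6\ell$ and the single soft element $e_{3\ell}$. Problem II has $N=12\ell$ and the soft elements $e_{3\ell}$ and $e_{9\ell}$. The two problems have the same set of windows, and the three soft elements have the same surroundings. The rule therefore assigns the same value $\sigma$ to the left node of each of them.

In problem II, take $z_{3\ell}=-z_{9\ell}=z$ and $j_{3\ell-1}=-j_{9\ell-1}=j$, with all other slopes and jumps zero. This is consistent with \eqref{eq:compat}, and $a_\theta(u)=2(z^2-\Lambda zj+\sigma j^2)$. Stability forces $\sigma\geq\Lambda^2/4$. Testing in problem I with the indicator function of $e_{3\ell}$ then gives $\lambda(\theta)\geq\Lambda^2/4$.

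We now show that in problem I the choice $\sigma_i=(4N+1)\Lambda$ at all nodes is stable. Put $X^2:=\sum_{i\neq3\ell}z_i^2$ and $J^2:=\sum_ij_i^2$. By \eqref{eq:compat}, $z_{3\ell}^2\leq2N(X^2+J^2)$, and so
\[
\sum_i\bar z_i^2\leq\tfrac32\sum_iz_i^2\leq4N(X^2+J^2).
\]
Hence $2|\sum_i\bar z_ij_i|\leq X^2+J^2+4NJ^2$, and the form \eqref{eq:1d} is nonnegative. Since $\sum_iz_i^2\leq12M(u)$ and $J^2\leq12M(u)$, the form is at most
\[
\Lambda\Big[\tfrac52\sum_iz_i^2+(4N+2)J^2\Big]\leq(48N+54)\Lambda\,M(u)\leq342\,\ell\Lambda\,M(u).
\]
Therefore $(\Delta t(\theta)/\Delta t_{opt})^2\leq1368\,\ell/\Lambda$ in problem I.
\end{proof}

\section{Conclusion}
\label{sec:concl}
Theorems \ref{thm:pen} and \ref{thm:time} enclose the exact stability thresholds of the SIPDG method between locally computable bounds, for all problems and meshes treated in \cite{gv17}. The time step bounds always converge at the rate $L^{-2}$. For acoustic and elastic waves the penalty bounds converge at the rate $L^{-2s}$. By Theorem \ref{thm:lower}, the first rate is optimal, and so is the second when $s=1$. Theorems \ref{thm:joint} and \ref{thm:nogo} show that the best time step over all penalties can be approached by local computations in a fixed piecewise Lipschitz medium, but not in all media at once.

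Several questions remain open. The penalty bounds are valid for Maxwell's equations, for nonconforming meshes, and for media of bounded contrast that vary on the scale of the mesh, but we have not proved a convergence rate in these cases. We do not know whether the exponent in Theorem \ref{thm:joint} is optimal, nor that in Theorem \ref{thm:rate} for $s<1$. Finally, the constants in Section \ref{sec:pen} have not been optimized and we report no computations. The patch size at which $c_{est}$ drops below $1$ in practice is still to be determined.

\appendix
\section{Two auxiliary lemmas}
Both lemmas are standard, and both are stated under Assumption \ref{asm}.

\begin{lem}
\label{lem:avg}
There is a linear operator $\cE:U_h\to H^1_D$ such that $\int_f\cE v\,ds=\int_fv^*\,ds$ for every face $f$, and
\[
h_e^{-2}\|v-\cE v\|_e^2+\|\nabla(v-\cE v)\|_e^2\lesssim\sum_{e':\ \overline{e'}\cap\overline e\neq\emptyset}\|E_{e'}v\|^2 .
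\]
\end{lem}

\begin{proof}
Let $\cE_0v$ be the continuous function obtained by averaging $v$ at the Lagrange nodes and setting the values on $\Gamma_d$ to zero. It satisfies the stated estimate \cite[Section 2]{karakashian03}. On each interior or Neumann face $f$, add the multiple of the face bubble whose mean over $f$ equals that of $v^*-\cE_0v=(v^*-v)+(v-\cE_0v)$. By scaling and the inverse trace inequality, these corrections satisfy the same estimate. On Dirichlet faces both $v^*$ and $\cE_0v$ vanish.
\end{proof}

\begin{lem}
\label{lem:korn}
Let $D_\varrho$ be the intersection of $\Omega$ with the ball of radius $\varrho$ around a point of $\Omega$. Let $\cK:=\{0\}$ if the closed ball meets $\Gamma_d$, and let $\cK$ be the kernel of $\varepsilon$ otherwise. There is a $K_0\geq1$, depending only on $\Omega$ and $\Gamma_d$, such that
\[
\min_{q\in\cK}\|v-q\|_{D_\varrho}\lesssim\varrho\,\|\varepsilon(v)\|_{D_{K_0\varrho}},\qquad v\in H^1_D .
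\]
\end{lem}

\begin{proof}
Fix a small $\varrho_0>0$ and take $K_0\geq\operatorname{diam}(\Omega)/\varrho_0$. For $\varrho\geq\varrho_0$ the claim follows, with $q=0$, from the Korn--Friedrichs inequality on $\Omega$.

Let $\varrho<\varrho_0$. Since $\Omega$ is Lipschitz, for $K_0$ large enough there is a domain $D$ with $D_{2\varrho}\subset D\subset D_{K_0\varrho}$ that is star-shaped with respect to a ball of radius $\varrho$. One takes either a ball or the part of a cylinder below the local boundary graph. On such domains the Korn and Poincar\'e inequalities hold with constants depending only on $K_0$ \cite[Section 2]{kondratiev88}. So some $q$ with $\varepsilon(q)=0$ satisfies
\[
\|v-q\|_D+\varrho\|\nabla(v-q)\|_D\lesssim\varrho\|\varepsilon(v)\|_D .
\]

If the closed ball meets $\Gamma_d$, then $\partial D\cap\Gamma_d$ contains a flat $(d-1)$-dimensional disc $S$ of radius $\simeq\varrho$. A constant or a rigid motion is determined by its values on such a disc. By scaling and the trace inequality,
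\[
\|q\|_D\lesssim\varrho^{1/2}\|q\|_S=\varrho^{1/2}\|v-q\|_S\lesssim\varrho\|\varepsilon(v)\|_D ,
\]
so $q$ may be replaced by zero.
\end{proof}

\end{document}
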